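\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}
\allowdisplaybreaks

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\def\Fq{{\mathbb F}_q}
\def\ZZ{{\mathbb Z}}
\def\QQ{{\mathbb Q}}
\def\cS{{\mathcal S}}
\def\cE{{\mathcal E}}
\def\tW{\widetilde{W}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\type}{type}
\DeclareMathOperator{\cyc}{cyc}
\DeclareMathOperator{\spn}{span}

\title[Joint profiles and truncated Krylov subspaces]{Joint profiles of subspaces over finite fields and a sharp bound for truncated Krylov subspaces}
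\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Ram expressed the number of subspaces with a given profile under a linear operator on a finite vector space as a Hall scalar product involving a dual $q$-Whittaker function. We extend this formula in three directions. We count chains of subspaces in which every member has a prescribed profile, we count subspaces by profile and defect dimensions simultaneously, and we allow the operator to be semilinear. The first extension solves a recent problem of Ram on restrictions of partially defined linear maps. As an application, we answer a question of Brent, Gao and Lauder. Given that $k$ random vectors generate an $n$-dimensional space under an operator, their Krylov subspace of order $\lceil n/k\rceil$ is already the whole space with probability greater than $0.288$, for every finite field and every operator. We find the best constant for each field.
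\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

Let $V$ be a vector space of dimension $n$ over the finite field $\Fq$, and fix an automorphism $\theta$ of $\Fq$. By an \emph{operator} we mean an additive map $\Delta:V\to V$ such that $\Delta(cv)=\theta(c)\Delta v$ for $c\in\Fq$. Linear operators correspond to $\theta=\mathrm{id}$.

\begin{definition}
A subspace $W\subseteq V$ has \emph{profile} $\mu$ and \emph{defect dimensions} $\eta$ if, for all $j\geq1$,
\begin{align*}
\dim(W+\Delta W+\cdots+\Delta^{j-1}W)&=\mu_1+\cdots+\mu_j,\\
\operatorname{codim}(W\cap\Delta^{-1}W\cap\cdots\cap\Delta^{-(j-1)}W)&=\eta_1+\cdots+\eta_j.
\end{align*}
The \emph{hull} of $W$ is the smallest invariant subspace containing it. The \emph{core} of $W$ is the largest invariant subspace contained in it.
\end{definition}

Both $\mu$ and $\eta$ are partitions. Bender, Coley, Robbins and Rumsey \cite{BCRR} asked for the number $\sigma(\mu;\Delta)$ of subspaces with profile $\mu$ under a linear operator. After work on special cases, including \cite{AR,CT,RS}, Ram \cite{R1} proved that
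\begin{equation}\label{eq:ram}
\sigma(\mu;\Delta)=(-1)^{\sum_{j\geq2}\mu_j}q^{\sum_{j\geq2}\binom{\mu_j}{2}}\langle F_\Delta,\tW_\mu\, h_{n-|\mu|}\rangle .
\end{equation}
Here $F_\Delta$ is the generating function for flags of invariant subspaces, $\tW_\mu=\omega P_{\mu'}(x;q)$ is a dual $q$-Whittaker function, and $\langle\cdot,\cdot\rangle$ is the Hall scalar product.

The strongest extension of \eqref{eq:ram} known to us is in \cite{R2}. A linear map $T:W\to V$ defined on a subspace is classified up to similarity by a pair $(\lambda,\mathrm L)$. Here $\lambda$ records the defect dimensions of $W$ and $\mathrm L$ is the conjugacy class of $T$ on the core of $W$, both computed with any extension of $T$ to $V$. Ram posed the following problem \cite[Problem 2.7]{R2}.

\begin{problem}\label{prob:ram}
Let $T$ have invariants $(\lambda,\mathrm L)$. For how many subspaces of its domain does the restriction of $T$ have invariants $(\mu,\mathrm M)$?
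\end{problem}

He used \eqref{eq:ram} to settle the case where $T$ is defined on all of $V$, and noted that the problem appears to be open even when both cores are zero.

We solve Problem \ref{prob:ram} by extending \eqref{eq:ram} from single subspaces to chains. Let $H_\lambda$ be the basis dual to the Hall--Littlewood basis $P_\lambda(x;q)$, and let $f^\perp$ be the adjoint of multiplication by $f$. For partitions $\mu$ and $\lambda$, define
\begin{equation}\label{eq:G}
G_{\mu,\lambda}=q^{\sum_{j\geq2}\left(\binom{\mu_j}{2}-\binom{\lambda_j}{2}\right)}\sum_{\nu:\ \nu_1=\mu_1-\lambda_1}(-1)^{|\nu|-\nu_1}\bigl(P_{\mu'/\nu'}^\perp H_{\lambda'}\bigr)^{\perp}\,\tW_\nu ,
\end{equation}
where $\nu$ runs over partitions contained in $\mu$. This symmetric function is homogeneous of degree $|\mu|-|\lambda|$. Our main result, proved in Section \ref{sec:nested}, is the following.

\begin{theorem}\label{thm:chains}
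For every operator $\Delta$ and all partitions $\mu^1,\ldots,\mu^k$, the number of chains $W_1\subseteq\cdots\subseteq W_k\subseteq V$ in which $W_i$ has profile $\mu^i$ for each $i$ is
\[
\bigl\langle F_\Delta,\ G_{\mu^1,\emptyset}\,G_{\mu^2,\mu^1}\cdots G_{\mu^k,\mu^{k-1}}\,h_{n-|\mu^k|}\bigr\rangle .
\]
\end{theorem}

Only $\nu=\mu$ contributes to $G_{\mu,\emptyset}$, so \eqref{eq:ram} is the case $k=1$, $\theta=\mathrm{id}$. Our proof does not use \eqref{eq:ram}.

Profiles and defect dimensions are equidistributed \cite[Lemma 2.23]{R2}. Our second theorem gives their joint distribution. Write $\hat\mu=(\mu_2,\mu_3,\ldots)$. For partitions $\alpha,\beta$ with $\alpha_1=\beta_1=r$, let $\tW_\alpha\diamond\tW_\beta$ be obtained by expanding $\tW_\alpha\tW_\beta$ in the basis $\tW_\nu$ and keeping the terms with $\nu_1=r$.

\begin{theorem}\label{thm:joint}
If $\mu_1+\eta_1=n$ and $\mu_2=\eta_2$, then the number of subspaces with profile $\mu$ and defect dimensions $\eta$ is
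\[
(-1)^{\sum_{j\geq2}\mu_j+\sum_{j\geq3}\eta_j}\,q^{\sum_{j\geq2}\binom{\mu_j}{2}+\sum_{j\geq3}\binom{\eta_j}{2}}\,
\bigl\langle F_\Delta,\,(\tW_{\hat\mu}\diamond\tW_{\hat\eta})\,h_{n-|\mu|}h_{n-|\eta|}\bigr\rangle .
\]
For all other pairs $\mu,\eta$ the number is zero.
\end{theorem}

For linear operators these numbers are among those governed by a recursion of Chen and Tseng \cite{CT}, who solved it when the characteristic polynomial is irreducible. The recursion was extended to all linear operators in \cite{AR} and to the Grothendieck ring of varieties by Oblomkov \cite{Ob}. We know of no earlier closed formula for general $\Delta$.

Our last theorem concerns Krylov subspaces. Choose $v_1,\ldots,v_k\in V$ independently and uniformly, and let $\psi_{k,\ell}(\Delta)$ be the probability that the vectors $\Delta^jv_i$ with $0\leq j<\ell$ span $V$. Brent, Gao and Lauder \cite{BGL} gave a product formula and lower bounds for the untruncated probability $\psi_{k,\infty}(\Delta)$ of a linear operator. They raised the problem of bounding the truncated one \cite[p.~277]{BGL}. An exact formula with alternating signs appears in \cite{R1}. We prove the following inequality.

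\begin{theorem}\label{thm:krylov}
For every operator $\Delta$ and all positive integers $k,\ell$ with $k\ell\geq n$,
\[
\psi_{k,\infty}(\Delta)\prod_{i=1}^{k}\bigl(1-q^{n-k\ell-i}\bigr)\ \leq\ \psi_{k,\ell}(\Delta)\ \leq\ \psi_{k,\infty}(\Delta).
\]
\end{theorem}

The product always exceeds $0.288$, and $\psi_{k,\ell}(\Delta)=0$ when $k\ell<n$. Related estimates occur in analyses of the block Wiedemann algorithm \cite{EH,Kal,Vi}. We are not aware of an earlier bound with an absolute constant for all $q$ and $\Delta$ that holds down to $k\ell=n$.

The proofs study the module of relations among the iterates of a tuple of vectors. For linear operators this module is a vector bundle on the projective line. In that language, Theorem \ref{thm:hecke} and Proposition \ref{prop:shuffle} are forms of the known descriptions of Hecke operators and of the Hall product, due to Kapranov \cite{Kap} and Baumann and Kassel \cite{BK}. See \cite{AM,Sz} for related computations. We give direct proofs, which also cover semilinear operators. They use minimal bases in the sense of Forney \cite{Fo} and the normal form of Brunovsk\'y \cite{Br}. The device of identifying a universal formula by testing it on nilpotent operators is borrowed from \cite{R1}.

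Section \ref{sec:HL} collects facts about Hall--Littlewood polynomials, and Section \ref{sec:tuples} counts generating tuples by the degrees of their relations. Theorem \ref{thm:chains} is proved in Section \ref{sec:nested}, and Problem \ref{prob:ram} is solved in Section \ref{sec:partial}. Sections \ref{sec:joint} and \ref{sec:krylov} contain the proofs of Theorems \ref{thm:joint} and \ref{thm:krylov}.

\section{Hall--Littlewood polynomials and constant terms}\label{sec:HL}

We use the notation of Macdonald \cite{Mac}. Let $\Lambda$ be the algebra of symmetric functions over $\QQ$, with $h_j=0$ for $j<0$. The Hall--Littlewood parameter is set equal to $q$ unless we say otherwise. The skew functions satisfy $P_\lambda(x,y)=\sum_\nu P_\nu(x)P_{\lambda/\nu}(y)$. Write $(a;q)_j=\prod_{i=0}^{j-1}(1-aq^i)$ and $[j]_q!=(q;q)_j/(1-q)^j$. For an integer vector $\lambda$, let $m_i(\lambda)$ be the multiplicity of $i$ in $\lambda$, and put $n(\lambda)=\sum_i(i-1)\lambda_i$. For a partition $\lambda$ we have $n(\lambda')=\sum_j\binom{\lambda_j}{2}$, and we put $b_\lambda=\prod_{i\geq1}(q;q)_{m_i(\lambda)}$.

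Let $f\mapsto f^*$ be the automorphism of $\Lambda$ with $p_j^*=(q^j-1)p_j$. It is self-adjoint for the Hall scalar product. The bases $P_\lambda$ and $b_\lambda P_\lambda$ are dual for the scalar product $\langle p_\rho,p_\nu\rangle_q=\langle p_\rho,p_\nu\rangle\prod_i(1-q^{\rho_i})^{-1}$ \cite[III.4]{Mac}. On power sums one checks that $\langle f^*,g\rangle_q=(-1)^{\deg g}\langle f,\omega g\rangle$. Hence
\begin{equation}\label{eq:star}
f^*=\sum_\lambda(-1)^{|\lambda|}b_\lambda\,\langle f,\omega P_\lambda\rangle\,P_\lambda .
\end{equation}

Now fix $r\geq0$, and let $\Lambda_r$ be the algebra of symmetric polynomials in $x_1,\ldots,x_r$. Partitions with at most $r$ parts are regarded as vectors in $\ZZ^r$. For a Laurent polynomial $f$, put $\bar f=f(x_1^{-1},\ldots,x_r^{-1})$ and
\[
\cS(f)=\frac1{[r]_q!}\sum_{w\in S_r}w\Bigl(\frac fD\Bigr),\qquad\text{where } D=\prod_{i<j}\frac{1-x_j/x_i}{1-qx_j/x_i}.
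\]
The map $\cS$ is linear over symmetric Laurent polynomials. By \cite[III.1, III.2]{Mac}, we have $\cS(1)=1$ and
\[
\cS(x^\lambda)=\frac{v_\lambda}{[r]_q!}P_\lambda(x_1,\ldots,x_r),\qquad v_\lambda=\prod_{i\in\ZZ}[m_i(\lambda)]_q! .
\]
This formula defines $P_\lambda$ for every weakly decreasing $\lambda\in\ZZ^r$, and these $P_\lambda$ form a basis of the symmetric Laurent polynomials. Adding $1$ to each entry of $\lambda$ multiplies $P_\lambda$ by $e_r=x_1\cdots x_r$. Also $\bar P_\lambda=P_{(-\lambda_r,\ldots,-\lambda_1)}$, since $x_i\mapsto x_{r+1-i}^{-1}$ fixes $D$. We use the normalization
\[
B_\lambda=q^{-n(\lambda)}\cS(x^\lambda).
\]
At the point $\xi=(1,q,\ldots,q^{r-1})$ only the identity permutation contributes to $\cS$, and one finds $B_\lambda(\xi)=1$.

Let $I(f)$ be the constant term of $f\bar D$, where $\bar D$ is expanded in nonnegative powers of the $x_i/x_j$ with $i<j$. The next lemma is a form of the standard orthogonality relations.

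\begin{lemma}\label{lem:ct}
Let $\lambda\in\ZZ^r$ be weakly decreasing.
\begin{enumerate}
\item The coefficient of $P_\lambda$ in a symmetric Laurent polynomial $g$ is $I(x^\lambda\bar g)$.
\item For any Laurent polynomial $f$, the coefficient of $B_\lambda$ in $\cS(f)$ is $q^{n(\lambda)}I(f\bar P_\lambda)$.
\item If $f\in\Lambda$ and $\nu$ is a partition with $\nu_1=r$, then
\[
I(f^*\bar P_{\nu'})=(-1)^{|\nu|}(q;q)_r\langle f,\tW_\nu\rangle .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Replace $q$ temporarily by $t\in(0,1)$. Then $I(f)=\int f\bar D$, where $\int$ is the average over the torus $|x_i|=1$. Since $D\bar D$ is symmetric,
\begin{equation}\label{eq:torus}
I(f)=\frac{[r]_t!}{r!}\int\cS(f)\,D\bar D .
\end{equation}
As $\cS$ is idempotent, this gives $I(\cS(f))=I(f)$.

The number $I(x^\lambda\bar P_\mu)$ is the coefficient of $x^\lambda$ in $P_\mu D$. It equals $1$ if $\lambda=\mu$, and it vanishes unless $\lambda\leq\mu$ in dominance order. By \eqref{eq:torus} it is a nonzero multiple of $\int P_\lambda\bar P_\mu D\bar D$, which is symmetric in $\lambda$ and $\mu$. Therefore $I(x^\lambda\bar P_\mu)=\delta_{\lambda\mu}$.

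This identity and $I(\cS(f))=I(f)$ are identities of rational functions in $t$, so they hold at $t=q$. They imply (1) and (2). They also give $I(P_\mu\bar P_{\nu'})=\delta_{\mu\nu'}[r]_q!/v_{\nu'}$. When $\nu_1=r$ we have $[r]_q!/v_{\nu'}=(q;q)_r/b_{\nu'}$, so (3) follows from \eqref{eq:star}.
\end{proof}

\section{Generating tuples and their relations}\label{sec:tuples}

Let $R=\Fq[z;\theta]$ be the polynomial ring in which $zc=\theta(c)z$ for $c\in\Fq$. A space with an operator is a finite left $R$-module on which $z$ acts as $\Delta$, and its submodules are the invariant subspaces. Following \cite{R1}, we define
\[
F_V=F_\Delta=\sum\prod_{i\geq1}x_i^{\dim U_i/U_{i-1}},
\]
where the sum is over chains of submodules $0=U_0\subseteq U_1\subseteq\cdots$ with $U_i=V$ for large $i$. Let $\cyc(V)$ be the number of $v\in V$ with $Rv=V$, and put
\begin{equation}\label{eq:Phi}
\Phi_V(x_1,\ldots,x_r)=\sum_{V=U_1\supseteq\cdots\supseteq U_{r+1}=0}\ \prod_{i=1}^r\cyc(U_i/U_{i+1})\,x_i^{\dim U_i/U_{i+1}},
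\end{equation}
again summed over chains of submodules.

\begin{definition}
A \emph{filtered free module} of rank $r$ is a left $R$-module $L$ which is the union of subspaces $0=L_{-1}\subseteq L_0\subseteq L_1\subseteq\cdots$ with $zL_j\subseteq L_{j+1}$, subject to two conditions on $\gr_jL=L_j/L_{j-1}$. The maps $z:\gr_jL\to\gr_{j+1}L$ are injective, and $\dim\gr_jL=r$ for large $j$. The \emph{type} of $L$ is the partition $\nu=(\nu_1,\ldots,\nu_r)$ such that $\dim\gr_jL=\#\{i:\nu_i\leq j\}$ for all $j$.
\end{definition}

For each $j$, lift to $L_j$ a basis of a complement of $z\gr_{j-1}L$ in $\gr_jL$. This gives elements $\varepsilon_i\in L_{\nu_i}$ such that the $z^l\varepsilon_i$ with $l+\nu_i\leq j$ form a basis of $L_j$. In particular, $L$ is free on $\varepsilon_1,\ldots,\varepsilon_r$. We call this an \emph{adapted basis}. Clearly every type occurs.

Let $\pi:L\to V$ be a homomorphism to a finite module. Its kernel $N$, filtered by the subspaces $N\cap L_j$, is a filtered free module of rank $r$. Indeed, $\gr_jN\subseteq\gr_jL$, with equality for large $j$. We write $\tau(\pi)$ for the type of $N$. It is determined by
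\begin{equation}\label{eq:increments}
\dim\pi(L_j)/\pi(L_{j-1})=\#\{i:\nu_i\leq j\}-\#\{i:\tau(\pi)_i\leq j\}.
\end{equation}
In particular, if $\nu=0$, then the profile of $\pi(L_0)$ is the conjugate of $\tau(\pi)$.

We next modify the filtration of $L$. For $0\leq d\leq r$, let $\mathcal G_d(L)$ be the set of families $S=(S_j)_{j\geq0}$ of subspaces $S_j\subseteq\gr_jL$ such that $S_j=z^{-1}(S_{j+1})$ for all $j$ and $S_j$ has codimension $d$ for large $j$. For any fixed large $J$, such a family amounts to the choice of a subspace $S_J$ of codimension $d$. Let $L^S$ be the module $L$ with the filtration in which $L^S_j$ is the preimage of $S_j$ in $L_j$. If $v$ and $zv$ both lie in $L^S_j$, then $v\in L_{j-1}$ and the class of $v$ lies in $z^{-1}(S_j)$, so $v\in L^S_{j-1}$. Thus $L^S$ is again a filtered free module of rank $r$.

\begin{lemma}\label{lem:pieri}
If $L$ has type $\nu$, then
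\[
\sum_{S\in\mathcal G_d(L)}B_{\type(L^S)}=q^{-\binom d2}e_dB_\nu .
\]
\end{lemma}

\begin{proof}
Put $m_j=m_j(\nu)$, and write the codimension of $S_j$ as $a_0+\cdots+a_j$. Then $0\leq a_j\leq m_j$ and $\sum_ja_j=d$. Since $\dim\gr_jL^S=\dim\gr_jL-a_j$, the type $\rho$ of $L^S$ arises from $\nu$ by raising $a_j$ of the entries $j$ to $j+1$, for each $j$.

Regard the spaces $\gr_jL$ as a flag in $\gr_JL$. Given $S_{j-1}$, the space $S_j$ is specified by its image in $\gr_jL/\gr_{j-1}L$ and a linear map from that image to $\gr_{j-1}L/S_{j-1}$. So the number of $S$ giving the type $\rho$ is
\[
\prod_j\genfrac{[}{]}{0pt}{}{m_j}{a_j}_qq^{(m_j-a_j)(a_0+\cdots+a_{j-1})}=q^{n(\rho)-n(\nu)-\binom d2}\prod_j\genfrac{[}{]}{0pt}{}{m_j}{a_j}_q ,
\]
where we used $n(\rho)-n(\nu)=\sum_{i<j}a_im_j+\sum_j\binom{a_j}2$.

The Pieri rule \cite[III (3.2)]{Mac} states that $e_dP_\nu=\sum_\rho\prod_{j\geq1}\genfrac{[}{]}{0pt}{}{m_j(\rho)}{a_{j-1}}_qP_\rho$, summed over the same $\rho$. As $m_j(\rho)=m_j-a_j+a_{j-1}$, it can be rewritten as
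\begin{equation}\label{eq:pieri}
e_dB_\nu=\sum_\rho q^{n(\rho)-n(\nu)}\prod_{j\geq0}\genfrac{[}{]}{0pt}{}{m_j}{a_j}_qB_\rho .
\end{equation}
Comparing the two displays proves the lemma.
\end{proof}

\begin{theorem}\label{thm:hecke}
The polynomial $\Phi_V(x_1,\ldots,x_r)$ is symmetric. If $L$ has rank $r$ and type $\nu$, then
\[
\sum_{\pi:L\twoheadrightarrow V}B_{\tau(\pi)}=\Phi_V\,B_\nu ,
\]
where the sum is over surjective homomorphisms.
\end{theorem}

\begin{proof}
The left side depends only on $V$ and $\nu$. Let $\mathcal H$ be the linear map on $\Lambda_r$ sending $B_\nu$ to it.

Let $N$ be the kernel of a surjection $\pi$. Since $\gr N$ and $\gr L$ agree in large degrees, $S\mapsto S\cap\gr N$ is a bijection from $\mathcal G_d(L)$ to $\mathcal G_d(N)$. The filtration that $L^S$ induces on $N$ is that of $N^{S\cap\gr N}$. Now sum $B_{\type(N^{S\cap\gr N})}$ over all pairs $(\pi,S)$, and apply Lemma \ref{lem:pieri}. Summing first over $\pi$ gives $q^{-\binom d2}\mathcal H(e_dB_\nu)$. Summing first over $S$ gives $q^{-\binom d2}e_d\mathcal H(B_\nu)$. Hence $\mathcal H$ commutes with multiplication by each $e_d$. It is therefore multiplication by $f=\mathcal H(1)$, a symmetric polynomial that is homogeneous of degree $n$.

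To identify $f=\sum_\gamma f_\gamma x^\gamma$, take $\nu$ with $\nu_i-\nu_{i+1}>n$ for all $i<r$. Write $f$ as a polynomial in the $e_d$ and apply \eqref{eq:pieri} repeatedly. All the vectors that arise have distinct entries, so
\[
fB_\nu=\sum_\gamma q^{n(\gamma)}f_\gamma B_{\nu+\gamma}.
\]
On the other hand, let $\pi$ send an adapted basis to $v_1,\ldots,v_r$. Put $U_i=Rv_i+\cdots+Rv_r$ and $\gamma_i=\dim U_i/U_{i+1}$. For $\nu_i\leq j<\nu_{i-1}$ (with $\nu_0=\infty$), we have
\[
\pi(L_j)=U_{i+1}+\spn\{v_i,zv_i,\ldots,z^{j-\nu_i}v_i\}.
\]
Thus $\tau(\pi)=\nu+\gamma$ by \eqref{eq:increments}. A given chain $(U_i)$ arises from $\prod_i\cyc(U_i/U_{i+1})q^{\dim U_{i+1}}$ tuples, and $\sum_i\dim U_{i+1}=n(\gamma)$. Comparing coefficients of $B_{\nu+\gamma}$ gives $f=\Phi_V$.
\end{proof}

\begin{proposition}\label{prop:F}
The series $F_V$ is symmetric, and $\Phi_V(x_1,\ldots,x_r)=F_V^*(x_1,\ldots,x_r)$. For $f,g\in\Lambda$,
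\begin{equation}\label{eq:conv}
\langle F_V,fg\rangle=\sum_{U}\langle F_U,f\rangle\langle F_{V/U},g\rangle,
\end{equation}
where $U$ runs over the submodules of $V$.
\end{proposition}

\begin{proof}
Work in the incidence algebra over $\QQ$ of the lattice of submodules. Let $\zeta_j$ and $c_j$ be supported on the pairs $U\subseteq U'$ with $\dim U'/U=j$, where they take the values $1$ and $\cyc(U'/U)$ respectively. The symmetry of each $\Phi_{U'/U}(x_1,x_2)$ says that the $c_j$ commute. Sorting the vectors of $U'/U$ by the submodule they generate gives
\begin{equation}\label{eq:rec}
q^j\zeta_j=\sum_{i=0}^jc_i\zeta_{j-i}.
\end{equation}
Since $c_0=\zeta_0$ is the identity, each $\zeta_j$ is a polynomial in the $c_i$. So the $\zeta_j$ commute, and there is an algebra homomorphism $\chi$ on $\Lambda$ with $\chi(h_j)=\zeta_j$.

The coefficient of $x^\gamma$ in $F_{U'/U}$ is $(\zeta_{\gamma_1}\zeta_{\gamma_2}\cdots)(U,U')$. Hence $F_{U'/U}$ is symmetric and $\langle F_{U'/U},f\rangle=\chi(f)(U,U')$, which proves \eqref{eq:conv}. Finally, $q^jh_j=\sum_ih_i^*h_{j-i}$, so $\chi(h_j^*)=c_j$ by \eqref{eq:rec}. The coefficient of $x^\gamma$ in $\Phi_V$ is therefore $\langle F_V,h_\gamma^*\rangle=\langle F_V^*,h_\gamma\rangle$.
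\end{proof}

\section{Profiles of nested subspaces}\label{sec:nested}

We now count generating tuples in which some of the vectors are given in advance. Fix $d,m\geq0$ and put $r=d+m$. In this section $x=(x_1,\ldots,x_d)$ and $y=(x_{d+1},\ldots,x_r)$, and $\cS$ acts on all $r$ variables. The quotient $D/(D(x)D(y))$ is invariant under $S_d\times S_m$. Summing first over this subgroup shows that
\begin{equation}\label{eq:trans}
\cS\bigl(f(x)B_\nu(x)B_\tau(y)\bigr)=q^{-n(\nu)-n(\tau)}\cS\bigl(f(x)x^\nu y^\tau\bigr)\qquad(f\in\Lambda_d).
\end{equation}

Let $M$ be a filtered free module of rank $m$ and type $0$, and let $L$ be one of rank $d$ and type $\nu$. For a homomorphism $\varphi:M\to V$, define
\[
\Theta(\nu,\varphi)=\sum_\pi B_{\tau(\pi,\varphi)}\in\Lambda_r ,
\]
where $\pi$ runs over the homomorphisms $L\to V$ for which $(\pi,\varphi):L\oplus M\to V$ is surjective.

\begin{lemma}\label{lem:brunovsky}
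If $\varphi$ is surjective, then $\Theta(\nu,\varphi)$ depends on $V$ and $\varphi$ only through $\tau=\tau(\varphi)$.
\end{lemma}

\begin{proof}
We construct the Brunovsk\'y basis of $V$. Each element of $M$ is uniquely of the form $a=\sum_jz^ja_j$ with $a_j\in M_0$. Put $\partial a=\sum_{j\geq1}z^{j-1}a_j$, so that $z\partial a-a\in M_0$. Let $n_1,\ldots,n_m$ be an adapted basis of $\ker\varphi$. The leading coefficients $\partial^{\tau_i}n_i$ form a basis of $M_0$. It follows that the leading terms of the $\partial^ln_i$ with $1\leq l\leq\tau_i$ form a basis of $\gr M/\gr\ker\varphi$. Thus the vectors $u_{i,l}=\varphi(\partial^ln_i)$ with $1\leq l\leq\tau_i$ form a basis of $V$. The space $W=\varphi(M_0)$ is spanned by the $u_{i,\tau_i}$, and
\[
\Delta u_{i,l}\equiv u_{i,l-1}\pmod W,\qquad u_{i,0}=0 .
\]
So in this basis, both $W$ and the map $V\to V/W$ induced by $\Delta$ depend only on $\tau$.

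If $\pi$ sends an adapted basis to $v_1,\ldots,v_d$, then the spaces $K_j=\pi(L_j)+\varphi(M_j)$ satisfy $K_{-1}=0$ and
\[
K_j=W+K_{j-1}+\Delta K_{j-1}+\spn\{v_i:\nu_i=j\}\qquad(j\geq0).
\]
Their dimensions therefore depend only on $\tau$, $\nu$ and the coordinates of the $v_i$. By \eqref{eq:increments}, the same is true of $\tau(\pi,\varphi)$.
\end{proof}

Every partition $\tau$ with at most $m$ parts occurs here, as the module $\bigoplus_iR/Rz^{\tau_i}$ shows. We can therefore define a linear map $\cE:\Lambda_d\otimes\Lambda_m\to\Lambda_r$ by
\[
\cE\bigl(B_\nu(x)B_\tau(y)\bigr)=\Theta(\nu,\varphi),
\]
where $\varphi$ is any surjection with $\tau(\varphi)=\tau$.

\begin{lemma}\label{lem:lift}
If $\varphi:M\to V$ has image $U$, then
\[
\Theta(\nu,\varphi)=\cE\bigl(\Phi_{V/U}(x)B_\nu(x)B_{\tau(\varphi)}(y)\bigr).
\]
\end{lemma}

\begin{proof}
The map $(\pi,\varphi)$ is surjective exactly when the induced map $\pi_0:L\to V/U$ is. Fix a surjection $\pi_0$, with kernel $N$. By Theorem \ref{thm:hecke} for $V/U$, it suffices to prove that
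\begin{equation}\label{eq:lifts}
\sum_{\pi\text{ lifting }\pi_0}B_{\tau(\pi,\varphi)}=\sum_{\psi\in\Hom(N,U)}B_{\tau(\psi,\varphi)},
\end{equation}
because the right side is $\cE(B_{\tau(\pi_0)}(x)B_{\tau(\varphi)}(y))$.

The kernel of $(\pi,\varphi)$ lies in $N\oplus M$, so $\tau(\pi,\varphi)=\tau(\pi|_N,\varphi)$. Let $A$ be the additive group of those $\psi\in\Hom(N,U)$ with $\psi(N_j)\subseteq\varphi(M_j)$ for all $j$. By \eqref{eq:increments}, the type $\tau(\psi,\varphi)$ depends only on $\psi$ modulo $A$. The lifts of $\pi_0$ form a coset of $\Hom(L,U)$, and both sums in \eqref{eq:lifts} have $|U|^d$ terms. So it is enough to show that restriction maps $\Hom(L,U)$ onto $\Hom(N,U)/A$.

As $N$ is free, every $\psi$ has the form $\varphi\circ\kappa$ with $\kappa\in\Hom(N,M)$. Choose $c\geq0$ such that $\kappa(N_j)\subseteq M_{j+c}$ for all $j$, and suppose that $c\geq1$. Then $\kappa$ induces a homomorphism $\gr\kappa:\gr N\to\gr M$ of degree $c$. Since $M$ has type $0$, the maps $z:\gr_jM\to\gr_{j+1}M$ are bijective for $j\geq0$. Hence $\gr\kappa$ extends to $\gr L$ by the rule $a\mapsto z^{-J}(\gr\kappa)(z^Ja)$, with $J$ large. Lifting the values of this extension on an adapted basis gives $\kappa'\in\Hom(L,M)$ with $(\kappa-\kappa')(N_j)\subseteq M_{j+c-1}$ for all $j$. Repeating the step reduces $c$ to $0$, which proves the required surjectivity.
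\end{proof}

\begin{proposition}\label{prop:shuffle}
If $\varphi:M\to V$ has image $U$, then
\[
\Theta(\nu,\varphi)=\cS\bigl(\Phi_{V/U}(x)B_\nu(x)B_{\tau(\varphi)}(y)\bigr).
\]
\end{proposition}

\begin{proof}
We show that $\cE=\cS$ on $\Lambda_d\otimes\Lambda_m$. By \eqref{eq:Phi}, we have $\Phi_V(x,y)=\sum_U\Phi_{V/U}(x)\Phi_U(y)$. Sum Lemma \ref{lem:lift} over all $\varphi$, and apply Theorem \ref{thm:hecke} to the surjections $M\to U$ and $L\oplus M\to V$. This gives
\[
\cE\bigl(\Phi_V(x,y)B_\nu(x)\bigr)=\Phi_V(x,y)B_{(\nu,0^m)}(x,y)=\cS\bigl(\Phi_V(x,y)B_\nu(x)\bigr),
\]
where the second equality uses \eqref{eq:trans}. Since $p_j(y)=p_j(x,y)-p_j(x)$, the products $g(x,y)B_\nu(x)$ with $g\in\Lambda_r$ span $\Lambda_d\otimes\Lambda_m$. It remains to see that the $\Phi_V$ span $\Lambda_r$ as $V$ varies over all finite modules.

Take $V=\bigoplus_iR/Rz^{\lambda_i}$, where $\lambda$ has at most $r$ parts, and let $U$ be a submodule generated by $i$ vectors. The space $z^{j-1}U/z^jU$ has dimension at most $i$. It has the same dimension as $(U\cap\ker z^j)/(U\cap\ker z^{j-1})$, which is at most $\lambda'_j$. Hence $\dim U\leq\sum_j\min(i,\lambda'_j)=\lambda_1+\cdots+\lambda_i$. By \eqref{eq:Phi} and symmetry, $\Phi_V$ involves only monomial symmetric polynomials indexed by partitions dominated by $\lambda$. The one indexed by $\lambda$ has a positive coefficient. By triangularity, these $\Phi_V$ form a basis of $\Lambda_r$.
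\end{proof}

\begin{theorem}\label{thm:relative}
Let $W_0$ have profile $\lambda$ and hull $U$, and let $U'\supseteq U$ be invariant. The number of subspaces $W\supseteq W_0$ with profile $\mu$ and hull $U'$ is $\langle F_{U'/U},G_{\mu,\lambda}\rangle$.
\end{theorem}

\begin{proof}
We may assume that $U'=V$. If $\mu_1<\lambda_1$, both numbers are zero. Otherwise put $m=\lambda_1$, $r=\mu_1$, $d=r-m$ and $F=F_{V/U}$. Let $\varphi$ map $M_0$ isomorphically onto $W_0$, so that $\tau(\varphi)=\lambda'$. The coefficient of $B_{\mu'}$ in $\Theta(0,\varphi)$ counts the $d$-tuples that span, together with $W_0$, a subspace $W$ of the required kind. Each such $W$ arises from
\begin{equation}\label{eq:bases}
q^{dm}\,|\mathrm{GL}_d(\Fq)|=(-1)^dq^{\binom r2-\binom m2}(q;q)_d
\end{equation}
tuples. By Propositions \ref{prop:F} and \ref{prop:shuffle}, Equation \eqref{eq:trans} and Lemma \ref{lem:ct}(2), this coefficient is
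\[
q^{n(\mu')-n(\lambda')}\,I\bigl(F^*(x)\,y^{\lambda'}\bar P_{\mu'}(x,y)\bigr).
\]

We separate the two sets of variables. The Cauchy identity gives
\[
\bar D=\bar D(x)\bar D(y)\prod_{i,j}\frac{1-x_i/y_j}{1-qx_i/y_j}=\bar D(x)\bar D(y)\sum_\rho s_\rho^*(x)\,\bar s_\rho(y).
\]
Also $P_{\mu'}(x,y)=\sum_\nu P_{\nu'}(x)P_{\mu'/\nu'}(y)$. Only terms with $\nu_1=d$ occur, since $P_{\mu'}(x,y)$ is divisible by $x_1\cdots x_r$. Apply Lemma \ref{lem:ct}(3) in the variables $x$ and Lemma \ref{lem:ct}(1) in the variables $y$. We obtain
\begin{align*}
I\bigl(F^*(x)\,y^{\lambda'}\bar P_{\mu'}\bigr)&=(q;q)_d\sum_{\nu_1=d}(-1)^{|\nu|}\sum_\rho\langle Fs_\rho,\tW_\nu\rangle\,\langle s_\rho P_{\mu'/\nu'},H_{\lambda'}\rangle\\
&=(q;q)_d\sum_{\nu_1=d}(-1)^{|\nu|}\bigl\langle F,(P_{\mu'/\nu'}^\perp H_{\lambda'})^\perp\tW_\nu\bigr\rangle .
\end{align*}
Multiplying by $q^{n(\mu')-n(\lambda')}$ and dividing by \eqref{eq:bases} gives $\langle F,G_{\mu,\lambda}\rangle$.
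\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:chains}]
Fix invariant subspaces $0=U_0\subseteq U_1\subseteq\cdots\subseteq U_k$, and put $\mu^0=\emptyset$. Choose $W_1,\ldots,W_k$ in turn. By Theorem \ref{thm:relative}, the number of chains with the given profiles and with hulls $U_1,\ldots,U_k$ is
\[
\prod_{i=1}^k\langle F_{U_i/U_{i-1}},G_{\mu^i,\mu^{i-1}}\rangle .
\]
If this is nonzero, then $\dim U_k=|\mu^k|$, so $\langle F_{V/U_k},h_{n-|\mu^k|}\rangle=1$. Insert this factor and sum over the $U_i$ using \eqref{eq:conv}.
\end{proof}

\begin{example}
Let $\lambda=(1^4)$ and $\mu=(2,2)$. Then $H_{\lambda'}=h_4$, and only $\nu=(1,1)$ contributes to \eqref{eq:G}. Hence
\[
G_{\mu,\lambda}=-q\,\langle h_4,P_{(2,2)/(2)}(e_2-qh_2)\rangle=q^2 .
\]
So in dimension $4$, every cyclic vector of every operator lies in exactly $q^2$ planes of profile $(2,2)$. For the vector $1\in\Fq[z]/(z^4)$, these are the planes spanned by $1$ and $az+bz^2+cz^3$ with $b^2\neq ac$.
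\end{example}

\section{Restrictions of partial linear maps}\label{sec:partial}

In this section $\theta=\mathrm{id}$. A conjugacy class $\mathrm L$ is recorded by the partitions $\mathrm L(f)$ attached to the monic irreducible polynomials $f$. By \cite[Section 2]{R1}, an operator $\Delta$ in this class has
\begin{equation}\label{eq:Flinear}
F_\Delta=\prod_f\tilde H_{\mathrm L(f)}(x_1^{\deg f},x_2^{\deg f},\ldots;q^{\deg f}),
\end{equation}
where $\tilde H$ is the modified Hall--Littlewood function. Let $g^\lambda_{\mu\nu}$ denote the Hall polynomial \cite[Chapter II]{Mac}, and put
\[
A_{\mathrm{LM}}=\prod_f\sum_\nu g^{\mathrm L(f)}_{\mathrm M(f)\,\nu}(q^{\deg f})\,\tilde H_\nu(x_1^{\deg f},x_2^{\deg f},\ldots;q^{\deg f}).
\]
Products of this kind are used in \cite{R2} to treat the case $\lambda=\emptyset$ of the following result.

\begin{corollary}
The answer to Problem \ref{prob:ram} is $\langle A_{\mathrm{LM}},G_{\mu,\lambda}\rangle$. In particular, when both cores are zero and $|\mu|=|\lambda|=n$, it is
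\[
q^{\sum_{j\geq2}\left(\binom{\mu_j}{2}-\binom{\lambda_j}{2}\right)}\sum_{\nu:\ \nu_1=\mu_1-\lambda_1}(-1)^{|\nu|-\nu_1}\langle H_{\lambda'},P_{\mu'/\nu'}\tW_\nu\rangle .
\]
\end{corollary}

\begin{proof}
Extend $T:W\to V$ to an operator $\Delta$, and let $C_0$ be the core of $W$. Write $X^\circ$ for the annihilator of a subspace $X$ in the dual space. Then $X$ has defect dimensions $\mu$ and core $C$ if and only if $X^\circ$ has profile $\mu$ and hull $C^\circ$ under the transpose of $\Delta$. A linear operator is similar to its transpose, so $C^\circ/C_0^\circ\cong C_0/C$ for invariant $C\subseteq C_0$.

By Theorem \ref{thm:relative} applied to $W^\circ$, the number of $X\subseteq W$ with defect dimensions $\mu$ and core $C$ is $\langle F_{C_0/C},G_{\mu,\lambda}\rangle$. By primary decomposition, \eqref{eq:Flinear} and the definition of Hall polynomials, the sum of $F_{C_0/C}$ over the invariant $C\subseteq C_0$ of class $\mathrm M$ is $A_{\mathrm{LM}}$.
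\end{proof}

\section{Profiles and defect dimensions}\label{sec:joint}

The iterated intersections and sums of a subspace fit into a single filtration of $V$. We count these filtrations by applying Theorem \ref{thm:hecke} with a nonzero type $\nu$.

\begin{proof}[Proof of Theorem \ref{thm:joint}]
Clearly $\mu_1+\eta_1=n$ for every subspace $W$. Also $\mu_2=\eta_2$, since $\Delta$ induces a bijection from $W/(W\cap\Delta^{-1}W)$ to $(W+\Delta W)/W$. Put $\alpha=\hat\mu$, $\beta=\hat\eta$ and $r=\alpha_1=\beta_1$.

Suppose first that $|\mu|=|\eta|=n$. The subspaces to be counted then have core $0$ and hull $V$, and $n=|\alpha|+|\beta|$. Let $c$ be the number of parts of $\beta$. To each such $W$ attach the filtration
\begin{equation}\label{eq:K}
K_{c+j}=W+\cdots+\Delta^jW,\qquad K_{c-j}=W\cap\cdots\cap\Delta^{-j}W\qquad(j\geq0).
\end{equation}
Among increasing filtrations with $K_c=W$ and $\Delta K_j\subseteq K_{j+1}$, it is characterized by the following property: the induced map $K_j/K_{j-1}\to K_{j+1}/K_j$ is injective for $j\leq c$ and surjective for $j\geq c$.

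Define $\nu,\tau\in\ZZ^r$ by $\nu_i=c+1-\beta'_{r+1-i}$ and $\tau_i=c+1+\alpha'_i$, and let $L$ have type $\nu$. Suppose that $\pi:L\to V$ is surjective with $\tau(\pi)=\tau$. Then $\gr_j\ker\pi=0$ for $j\leq c+1$, and $z:\gr_jL\to\gr_{j+1}L$ is surjective for $j\geq c$. So the filtration $\pi(L_j)$ has the property above. By \eqref{eq:increments}, the subspace $\pi(L_c)$ has profile $\mu$ and defect dimensions $\eta$.

Conversely, let $W$ be one of the subspaces being counted. Every $\pi$ with $\pi(L_j)=K_j$ for all $j$ is surjective and has $\tau(\pi)=\tau$, again by \eqref{eq:increments}. Put $m_l=\beta_l-\beta_{l+1}$. For $j=c+1-l$, an adapted basis of $L$ has $m_l$ elements of degree $j$, and $K_{j-1}+\Delta K_{j-1}$ has codimension $m_l$ in $K_j$. The condition on $\pi$ is that these elements map to a basis of $K_j$ modulo that subspace, for each $l\geq1$. Since $\dim K_j=\beta_l+\beta_{l+1}+\cdots$, the number of such $\pi$ is
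\begin{equation}\label{eq:aut}
\prod_{l\geq1}q^{m_l(\beta_l+\beta_{l+1}+\cdots-m_l)}|\mathrm{GL}_{m_l}(\Fq)|=(-1)^rb_{\beta'}\,q^{(r-1)|\beta|-2n(\beta')+\binom r2}.
\end{equation}
To simplify the exponent we used
\begin{align*}
\sum_lm_l(\beta_l+\beta_{l+1}+\cdots)&=r|\beta|-\sum_l\beta_l\beta_{l+1},\\
\sum_l\binom{m_l+1}2&=\sum_l\beta_l^2-\sum_l\beta_l\beta_{l+1}-\binom r2 .
\end{align*}

By Theorem \ref{thm:hecke}, Proposition \ref{prop:F} and Lemma \ref{lem:ct}(2), the number of surjections with $\tau(\pi)=\tau$ is $q^{n(\tau)}I(F_V^*B_\nu\bar P_\tau)$. We have $P_\nu\bar P_\tau=\bar P_{\alpha'}\bar P_{\beta'}$ and $v_\nu/[r]_q!=b_{\beta'}/(q;q)_r$. In $r$ variables, $P_{\alpha'}P_{\beta'}$ involves only partitions with exactly $r$ parts. So by Lemma \ref{lem:ct}(3) the number of surjections is
\[
(-1)^nb_{\beta'}\,q^{n(\tau)-n(\nu)}\langle F_V,\tW_\alpha\diamond\tW_\beta\rangle .
\]
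Here $n(\tau)-n(\nu)=n(\alpha')-n(\beta')+(r-1)|\beta|$. Dividing by \eqref{eq:aut}, we find that the number of subspaces is
\begin{equation}\label{eq:reduced}
(-1)^{|\alpha|+|\beta|-r}q^{n(\alpha')+n(\beta')-\binom r2}\langle F_V,\tW_\alpha\diamond\tW_\beta\rangle,
\end{equation}
as asserted.

In general, $W$ has a core $C$ of dimension $n-|\eta|$ and a hull $U$ of codimension $n-|\mu|$. Passing to $W/C\subseteq U/C$ preserves $\alpha$ and $\beta$. So the number of subspaces with given $C$ and $U$ is \eqref{eq:reduced} with $F_{U/C}$ in place of $F_V$. Summing over $C\subseteq U$ by \eqref{eq:conv} completes the proof.
\end{proof}

\begin{example}
Let $\Delta$ apply $\theta$ to each coordinate of $\Fq^n$, and let $\mathbb F_{q_0}$ be the fixed field of $\theta$. The invariant subspaces are those defined over $\mathbb F_{q_0}$, so the coefficient of $x^\gamma$ in $F_\Delta$ is $[n]_{q_0}!/\prod_i[\gamma_i]_{q_0}!$. The profile and defect dimensions of a subspace are equivalent to the two dimension sequences that Neri, Puchinger and Horlemann-Trautmann \cite{NPH} attach to a linear rank-metric code. Theorem \ref{thm:joint} therefore counts the codes for which both sequences are prescribed.
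\end{example}

\section{Application to truncated Krylov subspaces}\label{sec:krylov}

By \eqref{eq:Phi}, the polynomial $\Phi_V$ has nonnegative coefficients. This allows us to estimate $\psi_{k,\ell}(\Delta)$ one monomial at a time. We work in $k$ variables, and put $u=q^{-1}$ and $\xi=(1,q,\ldots,q^{k-1})$.

Fix $\gamma\in\ZZ^k$ whose entries have sum $-s\leq0$, and let $X_\gamma=\sum_{w\in S_k}x^{w\gamma}$. For $a\in\ZZ^k$, let $\Gamma_a$ be the directed graph on $\{1,\ldots,k\}$ with an arrow $i\to j$ whenever $a_j\geq a_i+\gamma_j$. Loops are allowed. Let $N(a)$ be the number of permutations $w$ such that $i\to w(i)$ is an arrow for every $i$, and every cycle of $w$ contains an $i$ with $a_i\leq0$.

The next proof uses the Cauchy determinant in a way familiar from the theory of Macdonald processes \cite{BC}. The point here is that the resulting terms become positive when the parameter exceeds $1$.

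\begin{lemma}\label{lem:cycles}
With $|a|=\sum_ia_i$, we have
\[
I(X_\gamma h_s)=(u;u)_k\sum_{a\in\ZZ^k}N(a)\,q^{|a|}.
\]
\end{lemma}

\begin{proof}
Suppose first that $s=0$, and replace $q$ by $t\in(0,1)$. Cauchy's determinant formula gives
\[
\det\Bigl(\frac1{1-tx_j/x_i}\Bigr)_{i,j}=\frac{t^{\binom k2}}{(1-t)^k}\,D\bar D .
\]
Insert this in \eqref{eq:torus}, use symmetry to replace $X_\gamma$ by $k!\,x^\gamma$, and expand each entry as a geometric series. We obtain
\[
I(X_\gamma)=t^{-\binom k2}(t;t)_k\sum_{w\in S_k}\operatorname{sgn}(w)\sum_at^{|a|},
\]
where $a$ runs over the nonnegative integer solutions of
\begin{equation}\label{eq:heights}
a_{w(i)}=a_i+\gamma_{w(i)}\qquad(1\leq i\leq k).
\end{equation}
Solutions exist exactly when $\gamma$ sums to zero on each cycle $C$ of $w$. In that case the integer solutions on $C$ differ from one another by constants. Let $A_C$ be the sum of the entries of the solution on $C$ whose minimum is $0$. The contribution of $w$ is then
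\[
t^{-\binom k2}(t;t)_k\prod_C\frac{(-1)^{|C|-1}t^{A_C}}{1-t^{|C|}}.
\]
We now have an identity of rational functions in $t$, so we may set $t=q$. The factor before the product becomes $(-q)^k(u;u)_k$. The factor for $C$ becomes $(-u)^{|C|}\sum_{j\geq0}q^{A_C-j|C|}$. Hence $I(X_\gamma)$ is $(u;u)_k$ times the sum of $q^{|a|}$ over the pairs $(w,a)\in S_k\times\ZZ^k$ that satisfy \eqref{eq:heights} and have $\min_{i\in C}a_i\leq0$ on each cycle $C$.

For general $s$ we have $X_\gamma h_s=\sum_\beta X_{\gamma+\beta}$, summed over nonnegative vectors $\beta$ with sum $s$. Apply the result just proved to each $\gamma+\beta$. A pair $(w,a)$ with $a_{w(i)}\geq a_i+\gamma_{w(i)}$ for all $i$ satisfies \eqref{eq:heights} for exactly one such $\gamma+\beta$, and no other pair does. The lemma follows.
\end{proof}

\begin{lemma}\label{lem:ineq}
We have $I(X_\gamma h_s)\geq q^{(k-1)s}(u^{s+1};u)_k\,X_\gamma(\xi)$.
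\end{lemma}

\begin{proof}
Fix $a$, and put $Y=\{i:a_i\leq0\}$ and $Z=\{j:a_j\geq\gamma_j\}$. Every pair in $Y\times Z$ is an arrow of $\Gamma_a$. Call these arrows \emph{special}. Let $N'(a)$ be the number of directed paths in $\Gamma_a$ that visit each vertex once, start in $Z$ and end in $Y$.

We claim that $N'(a)\leq N(a)$. The argument is a variant of Foata's correspondence between words and products of cycles. Deleting the special arrows from such a path leaves a set of, say, $m$ segments. Each segment starts in $Z$, ends in $Y$ and contains no special arrow. This set of segments comes from exactly $m!$ paths. It also gives $m!$ permutations, obtained by joining the ends of the segments bijectively to their starts. Every cycle of such a permutation meets $Y$, so the permutation is counted by $N(a)$. Deleting its special arrows recovers the set of segments. This proves the claim.

An ordering $i_1,\ldots,i_k$ of the vertices is a path counted by $N'(a)$ exactly when
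\[
a_{i_j}=\sum_{l\leq j}(\gamma_{i_l}+\beta_l)\qquad(1\leq j\leq k)
\]
for nonnegative integers $\beta_l$ with $\beta_1+\cdots+\beta_k\leq s$. In that case $|a|=\sum_l(k+1-l)(\gamma_{i_l}+\beta_l)$. Summing over orderings and over $\beta$ gives
\[
\sum_aN'(a)q^{|a|}=X_\gamma(q,\ldots,q^k)\,h_s(1,q,\ldots,q^k)=q^{-s}X_\gamma(\xi)\cdot q^{ks}\frac{(u^{s+1};u)_k}{(u;u)_k}.
\]
Now apply Lemma \ref{lem:cycles}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:krylov}]
The upper bound is clear. Put $s=k\ell-n$, and let $L$ have rank $k$ and type $0$. Tuples in $V^k$ correspond to homomorphisms $\pi:L\to V$. Evaluating Theorem \ref{thm:hecke} at $\xi$ gives
\[
q^{nk}\psi_{k,\infty}(\Delta)=\Phi_V(\xi).
\]
By \eqref{eq:increments}, a surjection $\pi$ satisfies $\pi(L_{\ell-1})=V$ exactly when $\tau(\pi)_1\leq\ell$. Theorem \ref{thm:hecke} and Lemma \ref{lem:ct}(2) therefore give
\[
q^{nk}\psi_{k,\ell}(\Delta)=\sum_\tau q^{n(\tau)}I(\Phi_V\bar P_\tau),
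\]
where $\tau$ runs over the weakly decreasing vectors in $\ZZ^k$ with sum $n$ and $\tau_1\leq\ell$. Those with a negative entry contribute zero, because $\Phi_V$ is a polynomial.

The vector $\rho=(\ell-\tau_k,\ldots,\ell-\tau_1)$ runs over the partitions of $s$ with at most $k$ parts. We have $\bar P_\tau=e_k^{-\ell}P_\rho$ and $n(\tau)=n(\rho)+(k-1)n-\ell\binom k2$. The identity $\sum_{\rho\vdash s}q^{n(\rho)}P_\rho=h_s$ \cite[III.4, Ex.~1]{Mac} now yields
\[
q^{nk}\psi_{k,\ell}(\Delta)=q^{(k-1)n-\ell\binom k2}\,I(e_k^{-\ell}\Phi_V\,h_s).
\]
The symmetric Laurent polynomial $e_k^{-\ell}\Phi_V$ is a nonnegative combination of the $X_\gamma$ of degree $-s$. Its value at $\xi$ is $q^{-\ell\binom k2}\Phi_V(\xi)$. By Lemma \ref{lem:ineq},
\[
q^{nk}\psi_{k,\ell}(\Delta)\geq q^{(k-1)(n+s-k\ell)}(u^{s+1};u)_k\,\Phi_V(\xi)=(u^{s+1};u)_k\,q^{nk}\psi_{k,\infty}(\Delta).\qedhere
\]
\end{proof}

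\begin{corollary}
Fix $q$ and an integer $s\geq0$. Let $k,\ell,n$ range over positive integers with $k\ell=n+s$, and let $\Delta$ range over linear operators on $\Fq^n$ with $\psi_{k,\infty}(\Delta)>0$. Then
\[
\inf\frac{\psi_{k,\ell}(\Delta)}{\psi_{k,\infty}(\Delta)}=\prod_{i>s}(1-q^{-i}).
\]
\end{corollary}

\begin{proof}
Theorem \ref{thm:krylov} shows that the product is a lower bound. Take $\ell=1$, $n=k-s$, and $\Delta$ with irreducible characteristic polynomial. Then $\psi_{k,1}(\Delta)=\prod_{i=s+1}^k(1-q^{-i})$ and $\psi_{k,\infty}(\Delta)=1-q^{-nk}$. The ratio tends to the stated product as $k\to\infty$.
\end{proof}

The smallest of these constants occurs for $q=2$ and $s=0$, and equals $0.2887\ldots$.

\end{document}
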